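# A Gieseker–Petri theorem for strata of differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bud proved that the general member of a nonhyperelliptic component of the minimal stratum $\mathcal H_g(2g-2)$ avoids most pointed Brill–Noether loci. We strengthen this to a pointed Gieseker–Petri theorem. On the odd component it holds for every line bundle except the multiples of the marked point, where it must fail. For both components we determine the dimension of every pointed Brill–Noether locus. We also classify the components of all strata of abelian differentials, holomorphic or meromorphic, whose general curve satisfies the classical Petri condition.

## 1. Introduction

### Notation

We work over $\mathbb C$. Write $\mathcal H_g(\mathbf m)$ for the stratum of pointed curves with $\sum m_ip_i$ canonical, where the $m_i$ are nonzero integers. The nonhyperelliptic components of $\mathcal H_g(2g-2)$ are $\mathcal H_g^{\rm odd}$ ($g\ge3$) and $\mathcal H_g^{\rm even}$ ($g\ge4$). We also put $\mathcal H_2^{\rm odd}=\mathcal H_2(2)$.

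Let $(C,p)$ be a smooth pointed curve of genus $g$, and let $C^\circ=C\setminus\{p\}$. Take
$$L\in \operatorname{Pic}(C^\circ)=\operatorname{Pic}(C)/\mathbb Zp\cong\operatorname{Pic}^0(C),\qquad M=\omega_{C^\circ}\otimes L^{-1}.$$
The *degree* of a nonzero section on $C^\circ$ is its number of zeros in $C^\circ$, counted with multiplicity. If $d_1<d_2<\cdots$ are the degrees of the sections of $L$, then
$$\lambda_i(L)=g-1+i-d_i$$
defines a partition $\lambda(L)$. Set
$$W^\lambda=\{L:\lambda(L)\supseteq\lambda\}.$$
For $\lambda=(a_r-r,\dots,a_1-1,a_0)$ this is Bud's locus $W^r_{g+r,a}(C,p)$. Its expected dimension is $g-|\lambda|$. The *principal hook* of a partition is the union of its first row and first column.

Let $T(L)\subset H^0(C^\circ,L)\otimes H^0(C^\circ,M)$ be the span of the tensors $\sigma\otimes\tau$ for which $\sigma\tau$ is holomorphic on $C$. The *pointed Petri map* is multiplication,
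$$\mu_L:T(L)\longrightarrow H^0(C,\omega_C).$$
Its domain has dimension $|\lambda(L)|$. For every extension $A$ of $L$ to $C$, it restricts to the classical Petri map
$$H^0(A)\otimes H^0(\omega_C\otimes A^{-1})\to H^0(\omega_C).$$
We call $C$ *Petri general* if all its classical Petri maps are injective.

By Bullock [Bul], the general points of the odd and even components have gap sequences $\{1,\dots,g-1,2g-1\}$ and $\{1,\dots,g-2,g,2g-1\}$. (For $g\le3$ this is elementary.) Thus $\lambda^0:=\lambda(\mathcal O)$ is
$$\lambda^0=(g,1^{g-1})\ \text{ (odd)},\qquad \lambda^0=(g,2,1^{g-2})\ \text{ (even)}.$$

### Previous results

Bud [Bud, Theorems 1.1, 1.2] proves that, for a general member, $W^\lambda$ is empty if $|\lambda|>g$ and the principal hook has at most $g$ boxes (odd case) or at most $g-2$ boxes (even case). He also gives expected-dimension statements, and analogues for quadratic strata and some meromorphic strata. The Auel–Haburcak conjecture, to which he applies these results, was later settled by Auel, Haburcak and Knutsen [AHK].

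Petri theorems are known for a general curve (Gieseker; see [EH]) and for a general curve with at most two marked points [COP, Pf2]. The map $\mu_L$ is the one-point form of the coupled Petri map of [Pf2]. These theorems do not apply to $\mathcal H_g(2g-2)$, which has codimension $g-1$ in $\mathcal M_{g,1}$. Pflueger's work on chains with torsion [Pf1] gives dimension bounds, but not smoothness.

I know of no earlier Petri theorem for the minimal strata in arbitrary genus. This account of the literature is from memory.

### New results

**Theorem A.**

1. For general $(C,p)\in\mathcal H_g^{\rm odd}$, the map $\mu_L$ is injective for **every** $L\neq\mathcal O$. Moreover, $C$ is Petri general.
2. For general $(C,p)\in\mathcal H_g^{\rm even}$, the map $\mu_L$ is injective whenever $\lambda(L)\not\subseteq\lambda^0$. The classical Petri map is injective for every line bundle except $\mathcal O_C((g-1)p)$.

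Part 1 is optimal, since $\dim T(\mathcal O)=2g-1>g$. Bud's Theorem 1.1 follows from it by comparing the dimensions of the source and target of $\mu_L$.

**Theorem B.** Let $(C,p)$ be general in $\mathcal H_g^{\rm odd}$ or $\mathcal H_g^{\rm even}$.

1. $W^\lambda\ne\emptyset$ if and only if $|\lambda|\le g$ or $\lambda\subseteq\lambda^0$.
2. A nonempty $W^\lambda$ has dimension $\max(g-|\lambda|,0)$, with one family of exceptions. In the even case, $W^{(a,1^{g-a})}$ has dimension $1$ for $2\le a\le g-1$.
3. The scheme $W^\lambda$ is smooth at every $L$ with $\lambda(L)=\lambda$, provided $\lambda\ne\lambda^0$ in the odd case and $\lambda\not\subseteq\lambda^0$ in the even case. If $|\lambda|=g$ and $\lambda\not\subseteq\lambda^0$, then $W^\lambda$ consists of $f^\lambda$ reduced points, where $f^\lambda$ is the number of standard Young tableaux of shape $\lambda$.

In the odd case, parts 1 and 2 can be deduced from [Bud]. In the even case they sharpen his Theorem 1.2. They also correct his Theorem 3.2, which asserts the expected dimension without exception: the locus $W^1_{g+1,(1,g)}$ has expected dimension $0$, but it contains $\mathcal O(gp+x)$ for all $x\in C$.

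**Theorem C.** Let $g\ge3$, and let $Z$ be a nonhyperelliptic component of any stratum $\mathcal H_g(\mathbf m)$, holomorphic or meromorphic. The general curve of $Z$ is Petri general, unless $Z$ is an even component of a holomorphic stratum. In that case exactly one line bundle violates the Petri condition, namely $\mathcal O(\sum\frac{m_i}2p_i)$.

**Theorem D.** Let $k\ge2$ and $g\ge3$. The stratum of primitive $k$-differentials of type $(k(2g-2))$ has a component on whose general member every $\mu_L$ is injective. Every stratum of primitive $k$-differentials of genus $g$ has a component whose general curve is Petri general.

For $k=2$, $g\ge5$ and at most simple poles, this is the unique nonhyperelliptic component [La].

One question remains open here. In the even case I do not determine exactly which $L$ with $\lambda(L)\subseteq\lambda^0$ have injective $\mu_L$.

### Method

We induct on the genus, using Bud's degeneration and adapted bases in the style of Eisenbud and Harris [EH]. This alone does not suffice, because a nontrivial bundle can specialize to the exceptional bundle in genus $g-1$. To handle such bundles we degenerate the attached elliptic curve to a loop and count zeros of a logarithmic derivative (§5). The use of slopes on loops in Petri problems goes back to Jensen and Payne [JP].

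## 2. Preliminaries

### The pointed Petri map

Let $L_d$ be the extension of $L$ of degree $d$. Its nonzero global sections are the sections of $L$ of degree at most $d$. Let $e_1<e_2<\cdots$ be the degrees of sections of $M$, and choose sections $\sigma_i$ of $L$ and $\tau_j$ of $M$ of degrees $d_i$ and $e_j$.

The product $\sigma_i\tau_j$ is holomorphic exactly when $d_i+e_j\le 2g-2$. For fixed $i$, the number of such $j$ is $h^1(L_{d_i})=\lambda_i(L)$. Hence $T(L)$ has the basis $\sigma_i\otimes\tau_j$ indexed by the Young diagram
$$\lambda(L)=\{(i,j):d_i+e_j\le2g-2\}.\tag{1}$$
Its first row has $g-d_1$ boxes and its first column has $g-e_1$ boxes. If there is only one row or one column, then $\mu_L$ is injective. Therefore
$$\ker\mu_L\ne0\ \Longrightarrow\ d_1,e_1\le g-2.\tag{2}$$
The classical Petri map of $A=L_d$ corresponds to an $h^0(A)\times h^1(A)$ rectangle in $\lambda(L)$. It is injective unless both sides of the rectangle are at least $2$.

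In a family of smooth pointed curves, non-injectivity of either Petri map is preserved by specialization. Indeed, choose the $\sigma_i$ and the $\tau_j$ with linearly independent limits, and rescale a relation so that its limit is nonzero. Hence Petri generality is an open condition, and so is injectivity of all $\mu_L$.

**Lemma 1.** Suppose that every line bundle on $C$ violating the classical Petri condition has $h^0=h^1=2$. Then every such bundle is a theta characteristic.

*Proof.* Such a bundle $A$ has degree $g-1$. If $x$ were a base point, then $A(-x)$ would also violate the condition, and it has the wrong degree. So the base-point-free pencil trick applies and gives $H^0(\omega_C\otimes A^{-2})\ne0$. ∎

### Results quoted

**(F1) Degeneracy loci** [KL, ACGH, Pf1]. The scheme $W^\lambda$ is the intersection of the translated classical loci $W^{i-1}_{g-1+i-\lambda_i}$. Every component has dimension at least $g-|\lambda|$, and $W^\lambda$ is nonempty if $|\lambda|\le g$. When it has the expected dimension, its class is $f^\lambda\theta^{|\lambda|}/|\lambda|!$.

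At a bundle with exactly $r+1$ sections, the tangent space to $W^r_d$ is the annihilator of the image of the Petri map. Intersecting these spaces gives
$$T_LW^{\lambda(L)}=(\operatorname{im}\mu_L)^\perp.\tag{3}$$

**(F2) Components** [KZ, Bo]. Say that $\mathbf m$ has *even type* if all its entries are even, or if all zeros have even order and the poles are exactly two simple poles. For $g\ge3$, the stratum $\mathcal H_g(\mathbf m)$ has at most two nonhyperelliptic components if $\mathbf m$ has even type, and at most one otherwise. Holomorphic strata in genus $3$ have only one.

**(F3) Parity** [Co]. For even type, half the divisor is a theta characteristic. In the case of two simple poles, take half the zero divisor on the curve obtained by gluing the poles. The parity of a theta characteristic is deformation invariant. In a degeneration of compact type, it is the sum of the parities on the components.

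**(F4) Smoothing** ([BCGGM1, Theorem 1.3], [BCGGM2, Theorem 1.5]). Let a $k$-differential on a smooth curve $X$ have a zero of order $\nu$ at $y$. Assume that $k=1$, or that the differential is not a $k$-th power.

* (a) Let $p\neq q$ be points of an elliptic curve $E$ with $(\nu+2k)(p-q)\sim0$. Then $X\cup_{y=q}E$, marked at $p$, lies in the closure of the stratum in which $\nu$ is replaced by $\nu+2k$.
* (b) Let $\nu=\sum m_i$, with all $m_i>0$ if $k=1$. Then $X$ with a marked rational tail at $y$ lies in the closure of the stratum in which $\nu$ is replaced by the $m_i$.

The global residue condition of those theorems holds in these cases. For $k=1$ the lower component has a single pole, so its residue vanishes. For $k\geq2$ the upper component is not a $k$-th power, so no condition is imposed.

### Genericity

Let $K=\mathbb C((t^{\mathbb R}))$ be the field of Hahn series. It is algebraically closed and spherically complete, with residue field $\mathbb C$ and value group $\mathbb R$.

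The properties in our theorems are constructible, and they are unchanged by extension of algebraically closed fields. In each component of a stratum, fix a dense open set on which each of them holds everywhere or nowhere. It suffices to verify a property at one $K$-point of this open set. We call such $K$-points *general*.

## 3. Raising the genus by one

Put $n=g-1$. Let $(X,y)$ be a smooth pointed complex curve of genus $n\geq1$, and let $m\ge2$.

An *$m$-degeneration to $(X,y)$* is a smooth pointed curve $(C,p)$ over $K$ with stable reduction $X\cup_{y=q}Y$, where $p$ reduces to a point of $Y$, and $Y$ is of one of the following types.

* **Elliptic type:** $Y$ is an elliptic curve on which $p-q$ has order $m$.
* **Loop type:** $Y$ consists of two smooth rational curves, one containing $q$ and the other $p$. They meet in two nodes, of thicknesses $1$ and $m-1$.

Let $R=\mathcal O(C^\circ)$. The *tube* is the set of points of $C(K)$ reducing to $X^\circ=X\setminus\{y\}$.

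### Slopes in loop type

The skeleton $\Gamma$ of $(C,p)$ consists of:

* a vertex $\xi_0$ corresponding to $X$;
* a *bridge* from $\xi_0$ to a vertex $\xi_q$;
* a *loop*, formed by a *short edge* of length $1$ and an edge of length $m-1$, both joining $\xi_q$ to a vertex $\xi_p$;
* an infinite *leg* from $\xi_p$ to $p$.

Let $\gamma$ be the path from $\xi_0$ to $p$ along the bridge, the short edge and the leg.

We use the slope formula [BPR, §5] in the following form. The tangent directions at $\xi\in\Gamma$ are the points of the residue curve at $\xi$, which is $\mathbb P^1$ for $\xi\ne\xi_0$. Each direction not along $\Gamma$ is an open disc. Let $0\ne\phi\in R$, and let $\bar\phi$ be its reduction at $\xi$ after scaling. The outgoing slope of $\log|\phi|$ in a direction $\nu$ is $-\operatorname{ord}_\nu\bar\phi$. If $\nu$ is a disc, then $\operatorname{ord}_\nu\bar\phi$ is the number of zeros of $\phi$ in it.

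It follows that the outgoing slopes along $\Gamma$ at $\xi$ add up to the number of zeros retracting to $\xi$. In particular:

> **(S)** On the bridge and on the leg, the slope of $\log|\phi|$ along $\gamma$ is the number of zeros of $\phi$ retracting to the part of $\Gamma$ behind the point.

Parametrize the loop by $s\in[0,m]$, with $\xi_p$ at $s=0$ and $s=m$, and with $\xi_q$ at $s=1$. The *weight* $\operatorname{wt}(z)\in[0,m)$ of $z\in C^\circ(K)$ is the coordinate of its retraction to the loop. Points of the tube and points over the bridge have weight $1$. Points over the leg have weight $0$. Extend $\operatorname{wt}$ additively to divisors on $C^\circ$.

Let $\ell(\phi)\in\mathbb Z$ be the derivative of $\log|\phi|$ just below $s=m$. The slope formula gives
$$-\frac{d}{ds}\log|\phi|=\#\{\text{zeros of }\phi\text{ of weight}>s\}-\ell(\phi).\tag{4}$$
For $0<s<1$ this is the slope along $\gamma$. Integrating (4) around the loop gives
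$$\operatorname{wt}(\operatorname{div}\phi|_{C^\circ})=m\,\ell(\phi).\tag{5}$$
Taking quotients, the divisor on $C^\circ$ of any nonzero rational function has weight in $m\mathbb Z$.

Both types of degeneration have the following property.

> **(T)** If $D$ is supported in the tube and $D\sim kp$, then $m\mid k$.

In loop type this follows from (5). In elliptic type, the reduction to $Y$ of a function with divisor $D-kp$ has divisor $k(q-p)$.

### Reduction of the Petri map

Write $L=\mathcal O(D)$. Let $L_X\in\operatorname{Pic}(X^\circ)$ be defined by the reduction of the part of $D$ in the tube. Sections of $L$ are rational functions, and we give them the norm attached to the component $X$. A section $\sigma$ of norm $1$ reduces to a nonzero section $\bar\sigma$ of $L_X$. The degree of $\bar\sigma$ is the number of zeros of $\sigma$ in the tube.

Do the same for $M$, using a generator of the relative dualizing sheaf at the generic point of $X$. Then $M_X=\omega_{X^\circ}\otimes L_X^{-1}$, and reduction respects products.

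Finite-dimensional spaces of sections have orthonormal bases, so reduction preserves their dimension. The reduction of $H^0(L_{d_i})$ therefore contains exactly one degree that does not occur in the reduction of $H^0(L_{d_i-1})$. Hence we can choose the $\sigma_i$ of norm $1$ so that the numbers
$$\bar d_i:=\deg\bar\sigma_i\le d_i$$
are distinct. Choose the $\tau_j$ in the same way, with reduced degrees $\bar e_j$.

Call $i$ *tight* if $\bar d_i=d_i$, that is, if all zeros of $\sigma_i$ lie in the tube.

**Lemma 2.**

* (a) If $i$ and $i'$ are tight, then $d_i\equiv d_{i'}\pmod m$.
* (b) $|\lambda(L)|\le|\lambda(L_X)|+\#\{i\text{ tight}:\lambda_i(L)>0\}$.
* (c) Suppose that $\mu_{L_X}$ is injective and $\mu_L$ is not. Then there are tight indices $i<i'$, and indices $j,j'$, with $d_i+e_j=d_{i'}+e_{j'}=2n$.
* (d) If $\mu_{L_X}$ is injective, then so is the classical Petri map of every $L_d$.

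*Proof.* (a) Apply (T) to the divisor of $\sigma_i/\sigma_{i'}$.

(b) The distinct numbers $\bar d_1,\dots,\bar d_i$ are at most $d_i$, and at most $d_i-1$ if $i$ is not tight. Since $X$ has genus $g-1$, we get $\lambda_i(L_X)\ge\lambda_i(L)-1$ always, and $\lambda_i(L_X)\ge\lambda_i(L)$ if $i$ is not tight.

(c) Take a kernel element $\sum c_{ij}\sigma_i\otimes\tau_j$, indexed by (1), with $\max|c_{ij}|=1$. Reduction gives
$$\sum\bar c_{ij}\,\bar\sigma_i\bar\tau_j=0,\qquad \sum\bar c_{ij}\,\bar\sigma_i\otimes\bar\tau_j\ne0.$$
Each $\bar\sigma_i\bar\tau_j$ is a differential on $X$ that is regular away from $y$. Its order at $y$ is $2n-2-\bar d_i-\bar e_j\ge-2$. Order $-1$ is excluded by the residue theorem.

Since $\mu_{L_X}$ is injective, some term with $\bar c_{ij}\ne0$ is not holomorphic, and so it has a double pole. This pole must cancel, so there is a second such term. Each of the two terms satisfies $\bar d_i+\bar e_j=2n$, which forces $i$ to be tight and $d_i+e_j=2n$. The last equation determines $j$ from $i$, so the two terms have different first indices.

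(d) A classical kernel element involves only terms with $d_i\le d$ and $e_j\le2n-d$. At most one of these has $d_i+e_j=2n$, whereas the proof of (c) produces two. ∎

**Corollary 3.** Suppose that all pointed Petri maps of $(X,y)$ are injective. Then $C$ is Petri general. If also $m>2g-2$, then all pointed Petri maps of $(C,p)$ are injective.

*Proof.* The first claim is (d). The second follows from (a) and (c), because $0<d_{i'}-d_i\le 2n$. ∎

## 4. Degenerations inside the minimal stratum

In §§4–6 we assume $n\ge2$ and take $(X,y)$ general in $\mathcal H_n^{\rm odd}$. By the gap sequence of $y$, every nonconstant regular function on $X^\circ$ has at least $n$ zeros.

**Lemma 4.** In an $m$-degeneration to $(X,y)$, suppose that $L_X$ is trivial.

* (a) A nonzero section of $L$, $M$ or $\mathcal O$ that vanishes somewhere in the tube has at least $n$ zeros in the tube.
* (b) The only possible box of $\lambda(L)$ outside the principal hook is $(2,2)$. If it occurs, then $d_2=e_2=n$.

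*Proof.* Since $\omega_{X^\circ}$ is trivial, so is $M_X$. The reductions of these sections are therefore regular functions on $X^\circ$, which gives (a).

The $\bar d_i$ are distinct elements of $\{0\}\cup[n,\infty)$. Hence $d_2\ge n$ and $d_3\ge n+1$. The same bounds hold for $e_2$ and $e_3$. Now (b) follows from (1). ∎

**Lemma 5.** There are $2n$-degenerations to $(X,y)$, of both types, that are general in $\mathcal H_g^{\rm odd}$. For $n\ge3$ there are $n$-degenerations to $(X,y)$, of both types, that are general in $\mathcal H_g^{\rm even}$.

*Proof.* Let $m=2n$ or $m=n$ respectively. By (F4a), the curves $X\cup_{y=q}E$ with $p-q$ of order $m$ lie in the closure of $\mathcal H_g(2g-2)$. This remains true for such curves over $K$.

For elliptic type, take $(E,p,q)$ defined over $\mathbb C$. For loop type, take the Tate curve $E=K^*/t^{m\mathbb Z}$ with $q=1$ and $p=t$. In either case we obtain a $K$-point $b_0$ in the closure of some component $Z$ of the stratum.

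Choose an affine étale chart of $\overline{\mathcal M}_{g,1}$ around the stable reduction of $b_0$, on which the smoothing parameters of the nodes are defined. Lift $b_0$ to this chart. A Zariski dense open subset of a $K$-variety is dense in the valuation topology. So there are general $K$-points $b$ of $Z$ arbitrarily close to $b_0$.

If $b$ is close enough, it has the same reduction as $b_0$, and the smoothing parameters that are nonzero at $b_0$ keep their valuations. Thus $b=(C,p)$ is an $m$-degeneration of the required type.

It remains to identify $Z$. By (F3), its parity is $1+h^0(\mathcal O_E(n(p-q)))$. This is odd for $m=2n$ and even for $m=n$.

Let $\phi\in R$ be nonconstant, and subtract its value at a point of the tube. Lemma 4(a) shows that $\deg\phi\ge n$, and (T) shows that equality forces $m\mid n$. In our cases this excludes $\deg\phi=2$. So $Z$ is not the hyperelliptic component. ∎

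## 5. The odd component

We prove Theorem A(1) by induction on $g$. For $g=2$, non-injectivity of $\mu_L$ gives $d_1=0$ by (2), so $L$ is trivial.

Let $g\ge3$. Take a general $2n$-degeneration $(C,p)$ of loop type, and let $\omega$ be a differential with divisor $2np$. Suppose that $L\ne\mathcal O$ and that $0\ne\rho\in\ker\mu_L$. Since $M\cong L^{-1}$, we have $d_1,e_1\ge1$.

If $\mu_{L_X}$ were injective, Lemma 2(a) and (c) would give two distinct integers in $[1,2n]$ that are congruent modulo $2n$. So $\mu_{L_X}$ is not injective. By induction, **$L_X$ is trivial**, and Lemma 4 applies.

### Step 1: a three-term relation

Let $D_1$ and $D_2$ be the zero divisors on $C^\circ$ of $\sigma_1$ and $\tau_1$. By (2),
$$1\le\deg D_i\le n-1.$$
By Lemma 4(a), neither divisor meets the tube.

Fix a point $o$ of the tube. Subtracting multiples of $\sigma_1$ and $\tau_1$, arrange that all $\sigma_i$ and $\tau_j$ with $i,j\ge2$ vanish at $o$. This does not change their degrees, and we no longer need their reduced degrees to be distinct. By Lemma 4(b),
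$$\rho=c\,\sigma_1\otimes\tau_1+\sigma_1\otimes\tau+\sigma\otimes\tau_1+\kappa\,\sigma_2\otimes\tau_2.$$
Here $\sigma(o)=\tau(o)=0$, each term has holomorphic product, and $\kappa=0$ unless $d_2=e_2=n$. Evaluating $\mu_L(\rho)=0$ at $o$ gives $c=0$.

Define elements of $R$ by
$$v_1=\frac{\sigma_1\tau}{\omega},\qquad v_2=\frac{\sigma\tau_1}{\omega},\qquad w=\frac{\kappa\,\sigma_2\tau_2}{\omega}.$$
They satisfy
$$v_1+v_2+w=0.\tag{6}$$

Both $v_i$ are nonzero. If $\kappa=0$, this follows from (6) and $\rho\ne0$. If $\kappa\ne0$, then all zeros of $\sigma_2$ and $\tau_2$ lie in the tube by Lemma 4(a). So $w$ vanishes on neither $D_1$ nor $D_2$, and it cannot equal $-v_1$ or $-v_2$. Thus:

> **(V)** Each $v_i$ has at most $2n$ zeros. These include $D_i$ and at least $n$ zeros in the tube.

Finally, let $u\in R$ be the scalar multiple of $\sigma_1\tau_1/\omega$ with $u(o)=1$. Its zero divisor is $D_1+D_2$, so
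$$0<\deg u\le2n-2.\tag{7}$$

### Step 2: the term $w$ is negligible before $\xi_p$

We claim that
$$|w|<|v_1|=|v_2|\quad\text{at every point of }\gamma\text{ strictly before }\xi_p.\tag{8}$$
This is clear if $\kappa=0$, so assume $\kappa\ne0$.

Apply (5) to $\sigma_1\tau_2/\omega$ and to $\sigma_2\tau_1/\omega$. This gives $\operatorname{wt}(D_i)+n\in2n\mathbb Z$, and hence
$$\operatorname{wt}(D_i)\ge n\qquad(i=1,2).\tag{9}$$

All $2n$ zeros of $w$ lie in the tube. By (S), (4) and (5), the slope of $\log|w|$ along $\gamma$ is $2n$ on the bridge and $2n-1$ on the short edge. We show that $\log|v_i|$ has strictly smaller slope on both.

* *On the bridge.* Since $\deg D_i\le n-1$, inequality (9) gives a point of $D_i$ of weight greater than $1$. By (S) and (V), the slope is at most $2n-1$.
* *On the short edge.* We have $\ell(v_i)\ge1$ by (5). If $\ell(v_i)\ge2$, then the slope is at most $2n-2$ by (4). If $\ell(v_i)=1$, then $D_i$ and $n$ zeros in the tube already account for the total weight $2n$. So at most $2n-1$ zeros have positive weight, and the slope is again at most $2n-2$.

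Therefore $|v_1/w|$ and $|v_2/w|$ decrease strictly along $\gamma$ up to $\xi_p$. At $\xi_p$ their maximum is at least $1$, by (6). So their maximum exceeds $1$ before $\xi_p$, and (6) gives (8).

### Step 3: a point where $u$ has many distinct zeros

The function $u-1$ vanishes at $o$, so it has at least $n$ zeros in the tube. We claim that $\log|u-1|$ has slope at least $n$ all along $\gamma$.

On the bridge and the leg this follows from (S). For the short edge, let $k$ be the number of zeros of $u-1$ of weight greater than $1$. By (5) and (7),
$$2n\,\ell(u-1)\le(2n-2)+2nk,$$
so $\ell(u-1)\le k$. By (4), the slope on the short edge is at least $n+k-\ell(u-1)\ge n$. This proves the claim.

The function $u$ has no zeros in the tube, so its reduction on $X$ is constant. Since $u(o)=1$, we have $|u-1|<1$ at $\xi_0$. Hence there is a unique point $\xi\ne\xi_0$ of $\gamma$ at which $|u-1|=1$. Along $\gamma$ up to $\xi$ we have $|u|=1$.

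Let $\bar u$ be the reduction of $u$ at $\xi$, a rational function on $\mathbb P^1$. Let $\nu_0$ be the direction pointing back along $\gamma$. By the claim, the nonzero function $\bar u-1$ vanishes to order at least $n$ at $\nu_0$. So $d\bar u/\bar u$ has a zero of order at least $n-1$ there. Its poles are simple, so it has at least $n+1$ distinct poles.

Call a direction at $\xi$ *active* if it is a zero or a pole of $\bar u$. We have shown:

> **(A)** There are at least $n+1$ active directions, and $\nu_0$ is not one of them. Each active direction not along $\Gamma$ is a disc containing a zero of $u$.

### Step 4: the contradiction

**Case 1: $\xi$ comes strictly before $\xi_p$.** By (6) and (8), the reductions of $v_1$ and $v_2$ at $\xi$ are proportional. So $v_1$ and $v_2$ have the same number of zeros in each disc at $\xi$. An active disc contains a point of $D_1$ or of $D_2$, and hence it contains a zero of both $v_1$ and $v_2$.

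Suppose $\xi\ne\xi_q$. By (A) there are at least $n$ active discs. By (V), each $v_i$ then has exactly $n$ zeros in the tube, $n$ zeros retracting to $\xi$, and no others. The zeros retracting to $\xi$ have a common weight $s\in(0,1]$. By (5) we have $n+ns\in2n\mathbb Z$, so $s=1$.

Suppose $\xi=\xi_q$. By (A) there are at least $n-1$ active discs. So each $v_i$ has $2n-1$ zeros of weight $1$ and at most one further zero. By (5), that further zero exists and also has weight $1$.

In both situations all zeros of $v_1$ and $v_2$ have weight $1$. Therefore so do all zeros of $u$. Now (5) gives $2n\mid\deg u$, contradicting (7).

**Case 2: $\xi=\xi_p$, or $\xi$ lies on the leg.** Now $|u|=1$ on the short edge. Applying (4) with $s$ close to $0$ shows that $u$ has exactly $\ell(u)$ zeros of positive weight. Each has weight less than $2n$, while by (5) their total weight is $2n\,\ell(u)$. So $\ell(u)=0$, all zeros of $u$ have weight $0$, and $|u|$ is constant on the loop.

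Thus the only direction along $\Gamma$ that can be active is the one towards $p$. By (A), $u$ has at least $n$ distinct zeros.

Since $\operatorname{wt}(D_1)=0$, inequality (9) shows that $\kappa=0$. So $v_1=-v_2$ vanishes at every zero of $u$. By (V), the zeros of $v_1$ consist of $n$ zeros of weight $1$ and $n$ zeros of weight $0$. Their total weight is $n$, contradicting (5).

This proves that $\mu_L$ is injective for all $L\ne\mathcal O$. The diagram $\lambda(\mathcal O)=(g,1^{g-1})$ contains no $2\times2$ square, so the classical Petri maps of the bundles $\mathcal O(dp)$ are injective as well. Theorem A(1) follows. ∎

## 6. The even component and the dimensions

### Proof of Theorem A(2)

Take a general $n$-degeneration of elliptic type.

**The pointed statement.** Suppose that $\mu_L$ is not injective. Rows and columns of $\lambda(L)$ have at most $g$ boxes. So it suffices to show that at most one box lies outside the principal hook. If $L_X$ is trivial, this is Lemma 4(b).

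Otherwise $\mu_{L_X}$ is injective by Theorem A(1), and so $|\lambda(L_X)|\le n$. Take $i,i',j,j'$ as in Lemma 2(c). Then $d_{i'}-d_i\ge n$ by Lemma 2(a), and therefore
$$d_1+e_1\le d_i+e_{j'}\le n.$$
So the principal hook has $2g-1-d_1-e_1\ge g$ boxes.

Since $L$ is nontrivial, each nonempty row $k$ has $1\le d_k\le2n$. By Lemma 2(a), at most two of these rows are tight. Lemma 2(b) gives $|\lambda(L)|\le n+2=g+1$. Hence at most one box lies outside the principal hook.

**The classical statement.** Let $A$ violate the classical Petri condition. By Lemma 2(d) and Theorem A(1), $A_X$ is trivial. Lemma 4(b) then gives $h^0(A)=h^1(A)=2$. By Lemma 1, $A$ is a theta characteristic, so $A(-np)$ is $2$-torsion.

Choose $D\in|A|$ through a point of the tube. By Lemma 4(a), all $n$ points of $D$ lie in the tube. Its reduction satisfies $\bar D\sim ny$, since $A_X$ is trivial. So $A(-np)$ specializes to
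$$(\bar D-ny,\ nq-np)=0\in\operatorname{Pic}^0(X)\times\operatorname{Pic}^0(Y).$$
Specialization is injective on torsion points in residue characteristic $0$. Hence $A=\mathcal O(np)$.

Conversely, $\mathcal O(np)$ is a theta characteristic with two sections, so its Petri map kills $\wedge^2H^0$. ∎

### Proof of Theorem B

By (F1) and (3), if $\mu_L$ is injective then $W^{\lambda(L)}$ is smooth of dimension $g-|\lambda(L)|$ at $L$. Stratify $W^\lambda$ by the value of $\lambda(L)$. Then Theorem A and (F1) give parts 1 and 3. They also give part 2, except in the even case with $\lambda\subseteq\lambda^0$.

Consider that remaining case. If $\lambda$ has at most one row or at most one column, then $W^\lambda$ is a translate of $\pm W^0_{g-|\lambda|}$, which has dimension $g-|\lambda|$.

Otherwise let $a,b\in[2,g]$ be the lengths of the first row and first column. Put $N=2g-a-b$ and
$$B=\{(D_1,D_2)\in C^{(g-a)}\times C^{(g-b)}:D_1+D_2\in|Np|\}.$$
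The map $B\to|Np|$ is finite and flat. The map $(D_1,D_2)\mapsto\mathcal O(D_1)|_{C^\circ}$ sends $B$ onto $W^{(a,1^{b-1})}$, since this locus is defined by $d_1\le g-a$ and $e_1\le g-b$. The gap sequence gives
$$\dim|Np|=\begin{cases}0&N\le g-2,\\ 1&N=g-1,\\ N-g+1&N\ge g.\end{cases}$$
If $N\le g-2$, then $W^\lambda=\{\mathcal O\}$ and $|\lambda|>g$, as required. So assume $N\ge g-1=n$.

**The hook $\lambda=(a,1^{b-1})$.** Here $g-|\lambda|=N-g+1$. Together with (F1), this settles the case $N\ge g$.

If $N=g-1$, then $B$ has pure dimension $1$. Its fibre over $\mathcal O$ is a single point, because $|(g-a)p|$ and $|(g-b)p|$ are single points. So $\dim W^\lambda=1$. These are the stated exceptions.

**The diagram $\lambda=(a,2,1^{b-2})$.** Now $W^\lambda$ is the image of the closed subset $B'\subset B$ on which $h^0(D_1+(a-1)p)\ge2$. It suffices to show that $B'\to|Np|$ is not surjective, since then
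$$\dim W^\lambda\le\dim|Np|-1=\max(g-|\lambda|,0).$$

Use a general $n$-degeneration of loop type. Choose $f\in R$ of degree $n$ vanishing at a point of the tube. All its zeros lie in the tube, so $\log|f|$ has slope $n$ on the bridge. Choose $c\in K$ with $|c|=|f|$ at an interior point of the bridge. By (S), all zeros of $f-c$ retract to that point.

Suppose that $\operatorname{div}(f-c)+Np=D_1+D_2$ with $(D_1,D_2)\in B'$. Both $D_i$ have degree at most $n-1$. So $D_1$ contains $k$ zeros of $f-c$, where $1\le k\le n-1$. Thus $D_1|_{C^\circ}$ has weight $k$.

The divisor $D_1$ avoids the tube, so Lemma 4(a) applies to $\mathcal O(D_1)$. A member of $|D_1+(a-1)p|$ through a point of the tube therefore consists of $n$ points of the tube, and has weight $n$. By (5), $k\equiv n\pmod n$. This is a contradiction. ∎

## 7. Other strata

### Proof of Theorem C

**Holomorphic strata.** Split the zero of a general member of $\mathcal H^{\rm odd}_g$ using (F4b). By openness, we obtain a component of $\mathcal H_g(\mathbf m)$ whose general curve is Petri general. This component is nonhyperelliptic, since hyperelliptic curves of genus at least $3$ are not Petri general. If $\mathbf m$ has even type, the component is odd. By (F2), only the nonhyperelliptic even components with $g\ge4$ remain.

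By the same splitting argument, the general curve $C$ of such a component specializes to a general curve $C_0$ of $\mathcal H_g^{\rm even}$. By Theorem A(2), any bundle on $C$ violating the Petri condition specializes to $\mathcal O_{C_0}((g-1)p)$. It therefore has $h^0=h^1=2$, and it is a theta characteristic by Lemma 1.

Specialization is injective on theta characteristics, so there is at most one such bundle. The effective even theta characteristic $\mathcal O(\sum\frac{m_i}2p_i)$ is one.

**Meromorphic strata.** Let the poles have orders $b_1,\dots,b_s$, with sum $b\ge2$. Start with any member of the nonempty stratum $\mathcal H_1(b,-b_1,\dots,-b_s)$, pointed at its zero. All its pointed Petri maps are injective, by (2).

For $i=2,\dots,g$, apply (F4a) with $p-q$ of order $b+2i-2$, and smooth the resulting curve. Since $b+2i-2>2i-2$, Corollary 3 shows that all pointed Petri maps remain injective. At each stage, openness lets us pass from the $K$-point to a complex point with the same property. We obtain a Petri general curve in $\mathcal H_g(b+2g-2,-b_1,\dots,-b_s)$.

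If $\mathbf m$ has even type, repeat the last step with $p-q$ of order $(b+2g-2)/2$. The resulting curve is again Petri general, by Corollary 3. The theta characteristic
$$\mathcal O_E\left(\tfrac{b+2g-2}{2}(p-q)\right)$$
on the last elliptic component is nontrivial for the first choice of order and trivial for the second. By (F3), the two curves have opposite parities.

Now split the zero using (F4b). This preserves Petri generality, and it preserves parity when $\mathbf m$ has even type. By (F2), we have reached every nonhyperelliptic component. ∎

### Proof of Theorem D

We first find a starting curve on which all pointed Petri maps are injective.

**The case $k\ge3$.** By [Ge], there is a primitive $k$-differential with a single zero $y$ on a curve $X$ of genus $2$. If some $\mu_L$ were not injective, then (2) would give $d_1=e_1=0$. Then $2y$ would be canonical, contradicting primitivity.

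**The case $k=2$.** Take the plane quartic
$$x_1^4+(x_1x_2-x_0^2)\,G=0,$$
where $G$ is a general quadratic form, and let $y=[0:0:1]$. The quartic is smooth away from $y$ by Bertini's theorem, and it is smooth at $y$ because $G(y)\neq0$.

The conic $x_1x_2=x_0^2$ cuts out $8y$. The tangent line $x_1=0$ cuts out $2y+z+z'$, with $y,z,z'$ distinct. So $8y$ is the divisor of a primitive quadratic differential.

Suppose that $\mu_L$ is not injective. By (2), $\sigma_1\tau_1$ vanishes to order at least $2$ at $y$, so it is cut out by the tangent line. Up to interchanging $z$ and $z'$, we get $L=\mathcal O(z)$ and $M=\mathcal O(z')$. Since the curve is not hyperelliptic, $\lambda(L)=(2,1)$. The image of $\mu_L$ is $H^0(\omega(-z))+H^0(\omega(-z'))$, which has dimension $3$. So $\mu_L$ is injective, a contradiction.

**Induction.** To pass from genus $i-1$ to genus $i$, apply (F4a) with $p-q$ of order $k(2i-2)>2i-2$. By Corollary 3, all pointed Petri maps remain injective. Primitivity is also preserved, because a limit of $d$-th powers restricts to a $d$-th power on $X$. Together with openness, this proves the first assertion.

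The second assertion follows by splitting the zero with (F4b), since Petri generality is open. ∎

## References

* [ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.
* [AHK] A. Auel, R. Haburcak, A. L. Knutsen, *Distinguishing Brill–Noether loci*, arXiv, 2024.
* [BCGGM1] M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. Möller, *Compactification of strata of abelian differentials*, Duke Math. J. 167 (2018).
* [BCGGM2] The same authors, *Strata of $k$-differentials*, Algebr. Geom. 6 (2019).
* [Bo] C. Boissy, *Connected components of the strata of the moduli space of meromorphic differentials*, Comment. Math. Helv. 90 (2015).
* [BPR] M. Baker, S. Payne, J. Rabinoff, *On the structure of non-archimedean analytic curves*, Contemp. Math. 605 (2013).
* [Bud] A. Bud, *Brill–Noether loci and strata of differentials*, arXiv, February 2024.
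* [Bul] E. Bullock, *Subcanonical points on algebraic curves*, Trans. Amer. Math. Soc. 365 (2013).
* [Co] M. Cornalba, *Moduli of curves and theta-characteristics*, in *Lectures on Riemann Surfaces*, World Scientific, 1989.
* [COP] M. Chan, B. Osserman, N. Pflueger, *The Gieseker–Petri theorem and imposed ramification*, Bull. Lond. Math. Soc. 51 (2019).
* [EH] D. Eisenbud, J. Harris, *A simpler proof of the Gieseker–Petri theorem on special divisors*, Invent. Math. 74 (1983).
* [Ge] Q. Gendron, *Équation de Pell–Abel et applications*, C. R. Math. 360 (2022).
* [JP] D. Jensen, S. Payne, *Tropical independence I*, Algebra Number Theory 8 (2014).
* [KL] G. Kempf, D. Laksov, *The determinantal formula of Schubert calculus*, Acta Math. 132 (1974).
* [KZ] M. Kontsevich, A. Zorich, *Connected components of the moduli spaces of Abelian differentials with prescribed singularities*, Invent. Math. 153 (2003).
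* [La] E. Lanneau, *Connected components of the strata of the moduli spaces of quadratic differentials*, Ann. Sci. Éc. Norm. Supér. 41 (2008).
* [Pf1] N. Pflueger, *Special divisors on marked chains of cycles*, J. Combin. Theory Ser. A 150 (2017).
* [Pf2] N. Pflueger, *Versality of Brill–Noether flags and degeneracy loci of twice-marked curves*, arXiv, 2021.
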